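\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Subordination in many parameters]{On subordination in many parameters and $K$-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the holomorphy of subordinate semigroups depends on the
number of parameters. If $\psi$ is a Bernstein function of $n$ variables and
$-A$ generates a bounded holomorphic $n$-parameter semigroup on a Banach
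space $X$, then $\|t\psi(A)e^{-t\psi(A)}\|$ is at most a constant multiple of
the norm $K_n(X)$ of the Rademacher projection in $n$ variables. For every
$X$ and every $n$ this order is attained on $\ell^2(X)$. Hence the worst
possible growth is $\sqrt n$, and bounds independent of $n$ characterize
$K$-convexity. We also show that on a $K$-convex space the closed convex hull
of a commutative, uniformly Ritt semigroup of operators is uniformly Ritt,
and that this property characterizes $K$-convexity too.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with subordination of multiparameter operator semigroups.
It shows that the regularity of subordinate semigroups is governed by one
classical invariant of the underlying Banach space.

Let $-A_1,\dots,-A_n$ generate commuting bounded $C_0$-semigroups on a
complex Banach space $X$. Write $A=(A_1,\dots,A_n)$ and
\begin{equation}\label{defT}
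T(s)=e^{-s_1A_1}\cdots e^{-s_nA_n},\qquad s\in\R_+^n .
\end{equation}
A Bernstein function $\psi$ of $n$ variables is the Laplace exponent of a
convolution semigroup $(\mu_t)_{t\ge0}$ of subprobability measures on
$\R^n_+$. The formula
\begin{equation}\label{sub}
e^{-t\psi(A)}=\int_{\R_+^n}T(s)\,\mu_t(ds),\qquad t\ge0,
\end{equation}
defines a bounded $C_0$-semigroup, whose generator is denoted by $-\psi(A)$.
The construction goes back to Bochner \cite{Bo}. In probabilistic terms, the
$n$ evolutions are run with $n$ dependent random clocks, see \cite{BPS}.

A bounded $C_0$-semigroup $(e^{-tB})_{t\ge0}$ has a bounded holomorphic
extension to some sector if and only if
\[
\kappa(B):=\sup_{t>0}\|tBe^{-tB}\|<\infty ,
\]
see \cite[Theorem II.4.6]{EN}. For $n=1$, Kishimoto and Robinson \cite{KR}
asked whether \eqref{sub} preserves holomorphy. After partial results in
\cite{BBL}, this was proved for all Banach spaces by Gomilko and Tomilov
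\cite{GT1}; see also \cite{BGT}. For several parameters, Mirotin \cite{Mi}
obtained holomorphy of \eqref{sub} under a smallness condition on
$\limsup_{t\to0}\|I-e^{-tA_j}\|$.

A result of another kind is due to Pisier \cite{Pi}. If $X$ does not contain
the spaces $\ell^1_m$ uniformly, and $P_1,\dots,P_n$ are commuting contractive
projections on $X$, then $\kappa(\sum_j(I-P_j))$ is bounded
\emph{independently of $n$}. This is the main step in his proof that such
spaces are $K$-convex. It can be read as a degenerate case of \eqref{sub},
where $e^{-sA_j}=P_j$ for $s>0$ and $\psi(\lambda)=\sum_j(1-e^{-\lambda_j})$.

The two theorems lead to the following form of the Kishimoto--Robinson
problem. \emph{If $T$ is bounded and holomorphic, how large can
$\kappa(\psi(A))$ be in terms of $n$ and $X$, and for which $X$ is it bounded
uniformly in $n$?} We have not seen the question recorded in this form. To
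our knowledge the answer was unknown even for Hilbert spaces, unless $T$ is
contractive. We solve the problem for all $n$ and $X$.

Let $\theta\in(0,\pi/2)$, and let $\Sigma_\theta$ be the open sector of
half-angle $\theta$ around $(0,\infty)$. We write
$A\in\mathcal H_n(X;M,\theta)$ if each $(e^{-tA_j})_{t\ge0}$ extends
holomorphically to $\Sigma_\theta$ and
\begin{equation}\label{class}
\|T(w)\|\le M,\qquad w\in(\Sigma_\theta\cup\{0\})^n .
\end{equation}
This hypothesis is the natural one. Up to the values of $M$ and $\theta$, it
says that $T$ is bounded on $\R_+^n$ and that $\kappa(\psi(A))$ is bounded
over the \emph{linear} Bernstein functions $\psi$ (Proposition \ref{rays}).

Let $K_n(X)$ be the norm of the Rademacher projection on $L^2(\{-1,1\}^n;X)$.
The space $X$ is $K$-convex if $K(X):=\sup_nK_n(X)$ is finite. Our first main
result reads as follows.

\begin{thm}\label{IntroA}
Let $X\ne\{0\}$ be a Banach space, $n\in\N$ and $\theta\in(0,\pi/2)$.
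\begin{itemize}
\item[(i)] If $A\in\mathcal H_n(X;M,\theta)$, then for every Bernstein
function $\psi$ of $n$ variables
\[
\kappa(\psi(A))\le C_\theta M^4K_n(X),
\]
where $C_\theta$ depends only on $\theta$.
\item[(ii)] There are $A\in\mathcal H_n(\ell^2(X);2,\theta)$ and a Bernstein
function $\psi$ such that
\[
\kappa(\psi(A))\ge K_n(X)/100 .
\]
\end{itemize}
\end{thm}

Since $K_n(\ell^2(X))=K_n(X)$, the two bounds match. It follows that
$\kappa(\psi(A))=O(\sqrt n)$ on every Banach space, and that this order is
sharp. The bound is uniform in $n$ on every $K$-convex space, in particular
on $L^p$ for $1<p<\infty$. We do not determine the best angle of holomorphy
of \eqref{sub}, or the best dependence on $M$ and $\theta$.

The second main result concerns discrete time, and allows any number of
generators. A bounded operator $U$ is \emph{Ritt} if it is power bounded and
$\sup_kk\|U^k(I-U)\|<\infty$. A family of operators is \emph{uniformly Ritt}
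if both bounds are uniform over the family. Dungey \cite{Du} asked whether an
infinite convex combination of powers of one Ritt operator is Ritt, and a
positive answer was given in \cite{GT2}. For general commutative semigroups
the answer depends on the space.

\begin{thm}\label{IntroB}
If $X$ is $K$-convex, then the strongly closed convex hull of every
commutative, uniformly Ritt semigroup of operators on $X$ is uniformly Ritt.
If $X$ is not $K$-convex, then some infinite convex combination of elements
of such a semigroup on $\ell^2(X)$ is not Ritt.
\end{thm}

Let us describe the approach to Theorem \ref{IntroA}, (i). It is enough to
treat generators $B=\int(I-T(z))\,\nu(dz)$ with finite $\nu$. We compare $B$
with the associated operator $Q=\int(I-T(z))^2\,\nu(dz)$. The difference
$B-Q$ is controlled by \eqref{class} on every Banach space. The operator $Q$
is built from squares, so it can be estimated by the Rademacher projection,
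with one Rademacher variable for each jump of the subordinator. Finally, a
random walk argument shows that on average at most $n$ jumps need this
treatment. Splitting a generator into two gradients is a familiar device for
the heat semigroup, cf.\ \cite{HN}. The last step in the proof of the first
half of Theorem \ref{IntroB} is a discrete form of an argument by Kato
\cite{Ka}; see \cite{Be,BoGT} for related criteria.

The paper is arranged in the following way. Sections \ref{SecB} and
\ref{SecK} contain the facts on Bernstein functions and on $K$-convexity that
we need. The comparison of $B$ and $Q$ is carried out in Section \ref{SecE}.
Theorem \ref{IntroA} is proved in Section \ref{SecM}, and Theorem
\ref{IntroB} in Section \ref{SecR}. In the Appendix we discuss condition
\eqref{class}, and we show that the bound by $K_n(X)$ has no discrete
counterpart.

\section{Notations and generalities}

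All Banach spaces are complex and nonzero, and $\mathcal L(X)$ is the algebra
of bounded operators on $X$. A \emph{semigroup of operators} is a subset
$\mathcal S\subset\mathcal L(X)$ which contains $I$ and is closed under
products. Its convex hull $\conv\mathcal S$ is again a semigroup.

We put $\R_+=[0,\infty)$. Inequalities between vectors of $\R^n$ are
understood coordinatewise. Measures are positive, and $|\nu|$ is the total
mass of $\nu$. Integrals of operator functions are taken in the strong sense,
and $\E$ stands for expectation.

An operator between scalar $L^2$-spaces over finite probability spaces is
identified with its extension to $X$-valued functions. Two cases will be used.
If the operator is positive and preserves constants and integrals, then the
extension is a contraction. If the operator has rank one, then the extension
has the same norm.

\section{Bernstein functions of several variables}\label{SecB}

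\begin{defn}
A function $\psi:\R^n_+\to\R_+$ is \emph{Bernstein} if
\[
\psi(\lambda)=a+b\cdot\lambda+\int_{\R_+^n\setminus\{0\}}
(1-e^{-\lambda\cdot z})\,\sigma(dz),
\]
where $a\ge0$, $b\in\R^n_+$ and $\int\min(1,|z|)\,\sigma(dz)<\infty$.
\end{defn}

Such a function determines a weakly continuous convolution semigroup
$(\mu_t)_{t\ge0}$ on $\R^n_+$, with $|\mu_t|=e^{-at}$, through
$\int e^{-\lambda\cdot s}\mu_t(ds)=e^{-t\psi(\lambda)}$; see \cite{Bo,BPS}.
For a finite measure $\nu$ on $\R^n_+$ we set
\[
B_\nu:=\int(I-T(z))\,\nu(dz)\in\mathcal L(X).
\]
The next statement reduces our problem to these bounded generators.

\begin{prop}\label{reduce}
Let $\|T(s)\|\le M$ on $\R_+^n$, and let $\|B_\nu e^{-B_\nu}\|\le C$ for
every finitely supported $\nu$. Then $\kappa(\psi(A))\le C+M$ for every
Bernstein function $\psi$.
\end{prop}

\begin{proof}
A finite measure $\nu$ is a weak limit of finitely supported measures
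$\nu_k$ of the same mass. Then the $B_{\nu_k}$ are uniformly bounded and
converge strongly to $B_\nu$. So the assumed bound holds for all finite $\nu$.

Suppose that $a=0$, and put $P_t=e^{-t\psi(A)}$. For $\nu=t\tau^{-1}\mu_\tau$
we have $B_\nu=t\tau^{-1}(I-P_\tau)$ and $\|e^{-B_\nu}\|\le M$. As
$\tau\to0$, the operators $e^{-B_\nu}$ converge strongly to $P_t$ by Hille's
exponential formula \cite[Theorem 1.8.1]{Pa}. Moreover,
$B_\nu x\to t\psi(A)x$ for $x\in\dom(\psi(A))$. Hence
$\|t\psi(A)P_tx\|\le C\|x\|$ on a dense set. Since $\psi(A)$ is closed,
$\kappa(\psi(A))\le C$.

For general $a$, we apply this to $\psi-a$ and obtain
\[
\|t\psi(A)e^{-t\psi(A)}\|\le e^{-at}(C+atM)\le C+M .\qedhere
\]
\end{proof}

Let $\nu$ be a finitely supported measure on some set. A \emph{Poisson sample
of intensity $\nu$} is a random list $(z_1,\dots,z_N)$, where $N$ is a Poisson
variable of mean $|\nu|$ and, given $N$, the points are independent with law
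$\nu/|\nu|$. The list is empty if $\nu=0$. Suppose that the operators $V(z)$
and $W(z)$ all commute. Summing the exponential series gives
\begin{align}
\E\prod_{i\le N}V(z_i)&=\exp\Bigl(-\int(I-V)\,d\nu\Bigr),\label{P1}\\
\E\sum_{i\le N}W(z_i)\prod_{j\ne i}V(z_j)
&=\Bigl(\int W\,d\nu\Bigr)\exp\Bigl(-\int(I-V)\,d\nu\Bigr).\label{P2}
\end{align}
In particular,
\begin{equation}\label{P3}
e^{-B_\nu}=\E\,T(z_1+\dots+z_N).
\end{equation}

The number of parameters enters our upper estimate only through the following
lemma. For a finite list $\eta$ of points of $\R_+^n$ and for $s\in\R_+^n$,
let $d(\eta,s)$ be the least number of points which must be deleted from
$\eta$ so that the sum of the remaining ones is at most $s$.

\begin{lemma}\label{trim}
Let $\nu$ be a finitely supported measure on $\R^n_+$. Let $\eta$ and $\eta'$
be independent Poisson samples of intensities $\nu$ and $2\nu$, and let $S$ be
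the sum of the points of $\eta'$. Then
\[
\E\,d(\eta,S)\le n .
\]
\end{lemma}

\begin{proof}
We may delete points for each coordinate separately. So it suffices to
consider $n=1$.

Take a Poisson sample of intensity $3\nu$ and arrange it as
$y_1\ge\dots\ge y_m\ge0$. Colour the points independently, red with
probability $1/3$ and blue with probability $2/3$. Up to ordering, the red and
the blue points have the joint law of $\eta$ and $\eta'$. Let $r_k$ and $b_k$
be the numbers of red and blue points among $y_1,\dots,y_k$, and let
\[
Y=\max_{0\le k\le m}(r_k-b_k).
\]
Given the uncoloured sample, $2^{r_k-b_k}$ is a martingale which starts at
$1$. Hence $\mathbb P(Y\ge l)\le2^{-l}$ for $l\in\N$, and $\E Y\le1$.

Delete the first $Y$ red points. Among $y_1,\dots,y_k$ there remain
$\max(r_k-Y,0)\le b_k$ red points. With $y_{m+1}=0$, summation by parts shows
that the sum of the remaining red points equals
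\[
\sum_{k=1}^m\max(r_k-Y,0)(y_k-y_{k+1})\le\sum_{k=1}^mb_k(y_k-y_{k+1})=S .
\]
Thus $d(\eta,S)\le Y$.
\end{proof}

\section{Preliminaries on $K$-convexity}\label{SecK}

The cube $\{-1,1\}^n$ carries the uniform probability, and
$\eps_1,\dots,\eps_n$ are its coordinates. The Rademacher projection on
$L^2(\{-1,1\}^n;X)$ is given by
\[
R_nf=\sum_{i=1}^n\eps_i\,\E(\eps_if).
\]
We put $K_n(X)=\|R_n\|$ and $K_0(X)=0$, and refer to \cite[Section 7.4]{HNVW}
for background. For $m\ge0$, $n\ge1$ and any measure space $\Omega$,
\begin{equation}\label{Kfacts}
\begin{gathered}
1\le K_n(X)\le\sqrt n,\qquad K_m(X)\le\lceil m/n\rceil K_n(X),\\
K_n(L^2(\Omega;X))=K_n(X).
\end{gathered}
\end{equation}
Indeed, $R_n$ is a nonzero projection. It is the convolution with
$\sum_i\eps_i$, whose $L^1$-norm is at most $\sqrt n$. The second property
follows by dividing the variables into blocks of size at most $n$, and the
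third one follows from Fubini's theorem.

The Rademacher projection will be applied through the next lemma, which
requires no holomorphy.

\begin{lemma}\label{pair}
Let $\mathcal S\subset\mathcal L(X)$ be a commutative semigroup with
$\|U\|\le M$ for $U\in\mathcal S$. Let $\nu$ be a finitely supported measure
on $\mathcal S$, and put
\[
B=\int(I-U)\,\nu(dU),\qquad Q=\int(I-U)^2\,\nu(dU).
\]
If $0<\gamma\le1/2$ and $N$ is a Poisson variable of mean $|\nu|$, then
\[
\bigl\|\gamma^2Q\,e^{-2\gamma B+\gamma^2Q}\bigr\|\le M^2\,\E K_N(X).
\]
\end{lemma}

\begin{proof}
Fix $U_1,\dots,U_k\in\mathcal S$. Put $V_i=I-\gamma(I-U_i)$ and
\[
F(\eps)=\prod_{i=1}^k\bigl(V_i-\eps_i\gamma(I-U_i)\bigr),\qquad
\eps\in\{-1,1\}^k .
\]
The $i$th factor equals either $I$ or $(1-2\gamma)I+2\gamma U_i$. Hence
$F(\eps)\in\conv\mathcal S$ and $\|F(\eps)\|\le M$. Let
\[
F_i:=\E(\eps_iF)=-\gamma(I-U_i)\prod_{j\ne i}V_j .
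\]
For $x\in X$ we have $R_k(Fx)=\sum_i\eps_iF_ix$, and therefore
\[
\Bigl\|\sum_iF_i^2x\Bigr\|=\bigl\|\E\bigl(F\,R_k(Fx)\bigr)\bigr\|
\le M\,\|R_k(Fx)\|_{L^2}\le M^2K_k(X)\|x\|.
\]
In other words,
\[
\Bigl\|\gamma^2\sum_i(I-U_i)^2\prod_{j\ne i}V_j^2\Bigr\|\le M^2K_k(X).
\]
Now let $(U_1,\dots,U_k)$ be a Poisson sample of intensity $\nu$. Since
$I-V_j^2=2\gamma(I-U_j)-\gamma^2(I-U_j)^2$, the claim follows from \eqref{P2}.
\end{proof}

Let $\Omega$ be a finite probability space. On $L^2(\Omega^m;X)$ let $E_j$ be
integration in the $j$th variable, and let
\[
\Delta_m=\sum_{j=1}^m(I-E_j),\qquad
W_\rho=\prod_{j=1}^m\bigl(E_j+\rho(I-E_j)\bigr),\quad\rho\in\C .
\]
Then $e^{-w\Delta_m}=W_{e^{-w}}$. Pisier \cite{Pi} showed that $K$-convexity
is equivalent to the uniform holomorphy of these semigroups. We need this
equivalence with linear bounds.

\begin{prop}\label{cube}
For every $m\in\N$ the following statements hold.
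\begin{itemize}
\item[(i)] $\kappa(\Delta_m)\le3K(X)$.
\item[(ii)] If $\Omega$ has a subset of measure $1/2$, then
$\|\Delta_me^{-\Delta_m}\|\ge K_m(X)/(12e^2)$.
\end{itemize}
\end{prop}

\begin{proof}
To prove (i), apply Lemma \ref{pair} on $L^2(\Omega^m;X)$ to the semigroup
generated by the $E_j$, with $\nu=t\sum_j\delta_{E_j}$ and $\gamma=1/2$. Here
$M=1$ and $Q=B=t\Delta_m$. We obtain
$\|\frac t4\Delta_me^{-3t\Delta_m/4}\|\le K(X)$, as required.

For $m=1$, assertion (ii) holds because $K_1(X)=1$ and $1$ is an eigenvalue
of $\Delta_1$. Let $m\ge2$ and $k=\lfloor m/2\rfloor$. Choose
$r:\Omega\to\{-1,1\}$ with mean zero, and let $r_1,r_2$ be its two copies on
$\Omega^2$. Put
\[
u=\tfrac12(r_1+r_1r_2),\qquad v=\tfrac12(e^{-1}r_1-r_1r_2).
\]
Define $J_u:L^2(\{-1,1\})\to L^2(\Omega^2)$ by
$J_u(\alpha+\beta\eps)=\alpha+\beta u$, and define $J_v$ in the same way. The
functions $u$ and $v$ have mean zero and take values in $[-1,1]$. Hence $J_v$,
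$J_u^*$ and their tensor powers are positive and preserve constants and
integrals.

The operator $J_u^*e^{-t\Delta_2}J_v$ fixes constants and multiplies $\eps$ by
\[
\rho(t)=\tfrac14\bigl(e^{-1-t}-e^{-2t}\bigr).
\]
So $(J_u^*)^{\otimes k}e^{-t\Delta_{2k}}J_v^{\otimes k}$ multiplies each Walsh
function of degree $l$ by $\rho(t)^l$. We have $\rho(1)=0$ and
$\rho'(1)=1/(4e^2)$. Thus the derivative of this operator at $t=1$ equals
$R_k/(4e^2)$, and
\[
K_k(X)\le4e^2\|\Delta_{2k}e^{-\Delta_{2k}}\|\le4e^2\|\Delta_me^{-\Delta_m}\|.
\]
The last inequality comes from restricting to functions of the first $2k$
variables. Finally, $K_m(X)\le3K_k(X)$ by \eqref{Kfacts}.
\end{proof}

As in \cite{Pi}, periodicity turns a bound in a sector into a bound in a disc.

\begin{cor}\label{disc}
If $X$ is $K$-convex, then $\|W_\rho\|\le2$ for all $\Omega$, all $m$ and all
complex $\rho$ with $|\rho|\le e^{-6\pi eK(X)}$.
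\end{cor}

\begin{proof}
Let $K=K(X)$. We have $\|e^{-t\Delta_m}\|\le1$, and Proposition \ref{cube},
(i), gives $\|\Delta_m^le^{-t\Delta_m}\|\le(3Kl/t)^l$ for $l\in\N$. If
$t\ge6\pi eK$ and $|y|\le\pi$, then by Taylor's formula
\[
\|e^{-(t+iy)\Delta_m}\|\le\sum_{l\ge0}(3eK|y|/t)^l\le2 .
\]
This covers all $\rho\ne0$ in the disc, and $\|W_0\|=1$.
\end{proof}

\section{Norm estimates for compound Poisson generators}\label{SecE}

Throughout this section $A\in\mathcal H_n(X;M,\theta)$, and
\begin{equation}\label{delta}
\delta:=\frac1{2(1+2^{\pi/(2\theta)})}<\frac14 .
\end{equation}

We first show that $T(z)$ can be perturbed in the direction $T(z)(I-T(z))$ in
arbitrarily many factors at once, with no increase of the bound $M$.

\begin{lemma}\label{harn}
Let $s,z_1,\dots,z_k\in\R_+^n$.
\begin{itemize}
\item[(i)] For every $\zeta\in\C$ with $|\zeta|\le\delta$,
\[
\Bigl\|T(s)\prod_{i=1}^k\bigl(T(z_i)+\zeta\,T(z_i)(I-T(z_i))\bigr)\Bigr\|\le M.
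\]
\item[(ii)] If $z_1+\dots+z_k\le s$, then
\[
\Bigl\|T(s)\sum_{i=1}^k(I-T(z_i))\Bigr\|\le\frac M\delta .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The function $\omega(w)=((1+w)/(1-w))^{2\theta/\pi}$ maps the unit disc
conformally onto $\Sigma_\theta$. We have $\omega(0)=1$ and $\omega(b)=2$ for
$b=1-4\delta$. Let $m$ be the normalized arc length on the circle
$|w|=1-2\delta$. On this circle put
\[
g(w)=\frac b{w-b}=\sum_{l\ge1}\frac{b^l}{w^l},\qquad\text{so that}\qquad
|g|\le\frac1{2\delta}.
\]
If $\Phi$ is holomorphic in the unit disc, then
\[
\int\Phi g\,dm=\Phi(b)-\Phi(0),\qquad\int\Phi\overline g\,dm=0 .
\]
For $|\zeta|\le\delta$, the measure $(1-2\operatorname{Re}(\zeta g))\,dm$ is
therefore a probability. Its image $p$ under $\omega$ has compact support in
$\Sigma_\theta$, and
\[
\int\phi\,dp=\phi(1)+\zeta(\phi(1)-\phi(2))
\]
for every holomorphic $\phi:\Sigma_\theta\to\mathcal L(X)$. We take
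$\phi(\lambda)=T(\lambda z_i)$ for each $i$. Then the operator in (i) equals
\[
\int T\Bigl(s+\sum_i\lambda_iz_i\Bigr)\,p(d\lambda_1)\cdots p(d\lambda_k).
\]
Since $\Sigma_\theta\cup\{0\}$ is a convex cone, (i) follows from
\eqref{class}.

To get (ii), apply (i) with $s-\sum_iz_i$ in place of $s$, and use Cauchy's
inequality for the derivative at $\zeta=0$.
\end{proof}

Combining this with Lemma \ref{pair}, we obtain the desired estimate for
measures whose mass is of order at most $n$.

\begin{prop}\label{mass}
For every finitely supported measure $\nu$ on $\R^n_+$,
\[
\|B_\nu e^{-B_\nu}\|\le\frac{5M^3}\delta\Bigl(1+\frac{|\nu|}{4\delta n}\Bigr)K_n(X).
\]
\end{prop}

\begin{proof}
Write $B=B_\nu=Q+D$, where
\[
Q=\int(I-T(z))^2\,\nu(dz),\qquad D=\int T(z)(I-T(z))\,\nu(dz).
\]
Average Lemma \ref{harn}, (i), with $s=0$, over a Poisson sample of intensity
$t\nu$. By \eqref{P1},
\begin{equation}\label{pert}
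\|e^{-t(B-\zeta D)}\|\le M,\qquad t\ge0,\quad|\zeta|\le\delta .
\end{equation}
Cauchy's inequality then yields
\begin{equation}\label{Dest}
\|De^{-B}\|\le M/\delta .
\end{equation}

Next we apply Lemma \ref{pair}, with $\gamma=\delta$, to the image of
$\nu/(4\delta)$ under $z\mapsto T(z)$. By \eqref{Kfacts} we have
$K_N(X)\le(1+N/n)K_n(X)$, so that
\[
\Bigl\|\frac\delta4Q\,e^{-B/2+\delta Q/4}\Bigr\|
\le M^2\Bigl(1+\frac{|\nu|}{4\delta n}\Bigr)K_n(X).
\]
On the other hand,
\[
\frac B2+\frac{\delta Q}4=\frac{2+\delta}4\Bigl(B-\frac\delta{2+\delta}D\Bigr).
\]
Hence $\|e^{-B/2-\delta Q/4}\|\le M$ by \eqref{pert}. Multiplying the two
estimates, we arrive at
\[
\|Qe^{-B}\|\le\frac{4M^3}\delta\Bigl(1+\frac{|\nu|}{4\delta n}\Bigr)K_n(X).
\]
It remains to add \eqref{Dest} and to use $M\ge1$ and $K_n(X)\ge1$.
\end{proof}

\section{Main results: holomorphy and the number of parameters}\label{SecM}

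We now remove the dependence on $|\nu|$ and prove Theorem \ref{IntroA}, (i).

\begin{thm}\label{upper}
Let $A\in\mathcal H_n(X;M,\theta)$, and let $\delta$ be given by
\eqref{delta}. Then for every Bernstein function $\psi$ of $n$ variables
\[
\kappa(\psi(A))\le10\,\delta^{-2}M^4K_n(X).
\]
\end{thm}

\begin{proof}
Let $\nu$ be finitely supported and $B=B_\nu$. Let $\eta$ and $S$ be as in
Lemma \ref{trim}. Both take countably many values, so no question of
measurability arises below.

Fix $s\in\R^n_+$. From each realization of $\eta$ delete $d(\eta,s)$ points so
that the sum of the others is at most $s$. Let $\nu_s'$ be the expected
counting measure of the deleted points, and $\nu_s''$ that of the retained
points. Then
\[
\nu=\nu'_s+\nu_s'',\qquad|\nu_s'|=\E\,d(\eta,s).
\]
Put $B'=B_{\nu'_s}$ and $B''=B_{\nu_s''}$. These operators commute and
$B=B'+B''$, so
\begin{equation}\label{split}
T(s)Be^{-B}=T(s)e^{-B}B''+T(s)e^{-B''}\,B'e^{-B'}.
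\end{equation}

The operator $B''$ is the expectation of the sum of $I-T(z)$ over the
retained points $z$. By Lemma \ref{harn}, (ii), we have
$\|T(s+u)B''\|\le M/\delta$ for all $u\in\R^n_+$. In view of \eqref{P3}, the
first term in \eqref{split} has norm at most $M/\delta$. By \eqref{P3} again,
$\|T(s)e^{-B''}\|\le M$. Applying Proposition \ref{mass} to $\nu'_s$, we get
\[
\|T(s)Be^{-B}\|\le\frac M\delta+
\frac{5M^4}\delta\Bigl(1+\frac{\E\,d(\eta,s)}{4\delta n}\Bigr)K_n(X).
\]

Now integrate in $s$ with respect to the law of $S$. We have
$\E\,T(S)=e^{-2B}$, and $S$ is independent of $\eta$. Lemma \ref{trim} and the
inequality $\delta<1/4$ give
\[
\|Be^{-3B}\|\le\frac{M^4}\delta\Bigl(6+\frac5{4\delta}\Bigr)K_n(X)
\le\frac{3M^4}{\delta^2}K_n(X).
\]
Replacing $\nu$ by $\nu/3$, we obtain
$\|B_\nu e^{-B_\nu}\|\le9\delta^{-2}M^4K_n(X)$. Proposition \ref{reduce}
completes the proof.
\end{proof}

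For the lower bound we would like to use Proposition \ref{cube}, (ii).
However, the obvious semigroups $E_j+e^{-cw}(I-E_j)$ need not satisfy
\eqref{class} with a bound independent of $n$. We therefore pass from the
identity to the expectation through many small steps, at widely separated
times.

\begin{lemma}\label{slow}
Let $\theta\in(0,\pi/2)$ and $c>1$. There are a finite probability space
$\Omega$ with a subset of measure $1/2$, and operators $G_q$ on $L^2(\Omega)$,
$q>1$, with the following properties.
\begin{itemize}
\item[(i)] For all large $q$, all Banach spaces $Y$ and all
$w\in\Sigma_\theta$, the norm of $e^{-wG_q}$ on $L^2(\Omega;Y)$ is at most $c$.
\item[(ii)] As $q\to\infty$, the operators $e^{-G_q}$ converge to the
expectation operator.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $L\in\N$ with $1+6/\sqrt L<c$. Let $\Omega=\{0,1,\dots,L\}$, where the
point $0$ has mass $1/2$ and every other point has mass $1/(2L)$. Let $\Pi_m$
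be the conditional expectation which averages over $\{0,\dots,m\}$ and does
not change the other values. Thus $\Pi_0=I$, the operator $\Pi_L$ is the
expectation, and the differences $\Pi_{m-1}-\Pi_m$ are mutually orthogonal
projections of rank one. Put
\[
G_q=\sum_{i=1}^L\lambda_i(\Pi_{i-1}-\Pi_i),\qquad\lambda_i=q^{L+1-i}.
\]
Then
\[
e^{-wG_q}=\Pi_L+\sum_{i=1}^Le^{-\lambda_iw}(\Pi_{i-1}-\Pi_i),
\]
and (ii) is clear.

Let $w\in\Sigma_\theta$. Let $m$ be the first index with
$\lambda_m|w|<\sqrt q$, or $m=L$ if there is none. Then
$|e^{-\lambda_iw}|\le e^{-\sqrt q\cos\theta}$ for $i<m$, and
$|1-e^{-\lambda_iw}|\le q^{-1/2}$ for $i>m$. Put $\rho=e^{-\lambda_mw}$, so
that $|\rho|\le1$. On $L^2(\Omega;Y)$ we obtain
\begin{equation}\label{approx}
\bigl\|e^{-wG_q}-\Pi_{m-1}+(1-\rho)(\Pi_{m-1}-\Pi_m)\bigr\|
\le L\bigl(q^{-1/2}+e^{-\sqrt q\cos\theta}\bigr).
\end{equation}

Let $f$ be the indicator of $\{m\}$, normalized in $L^2(\Omega)$. Write
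$\Pi_{m-1}-\Pi_m=h\otimes h$, where $h$ is a real unit vector and
$\langle f,h\rangle\ge0$. Since $\Pi_{m-1}f=f$ and $\|\Pi_mf\|^2=1/(L+m)$, we
have
\[
\|f-h\|^2\le2\bigl(1-\langle f,h\rangle^2\bigr)\le2/L .
\]
The operator $h\otimes h-f\otimes f=(h-f)\otimes h+f\otimes(h-f)$ thus has
norm at most $3/\sqrt L$ on $L^2(\Omega;Y)$.

The operator $\Pi_{m-1}-(1-\rho)f\otimes f$ averages over $\{0,\dots,m-1\}$,
multiplies the value at $m$ by $\rho$, and keeps the remaining values. So it
is a contraction on $L^2(\Omega;Y)$. Consequently, $\|e^{-wG_q}\|$ exceeds
$1+6/\sqrt L$ by no more than the right-hand side of \eqref{approx}. This
proves (i).
\end{proof}

The next statement is Theorem \ref{IntroA}, (ii).

\begin{thm}\label{lower}
Let $n\in\N$, $\theta\in(0,\pi/2)$ and
$\psi(\lambda)=\sum_{j=1}^n(1-e^{-\lambda_j})$. For every $X$ there is
$A\in\mathcal H_n(\ell^2(X);2,\theta)$ with $\kappa(\psi(A))\ge K_n(X)/100$.
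\end{thm}

\begin{proof}
Apply Lemma \ref{slow} with $c=2^{1/n}$. On $L^2(\Omega^n;X)$ let $A_j$ act as
$G_q$ in the $j$th variable. Taking $Y=L^2(\Omega^{n-1};X)$ in the lemma, we
see that \eqref{class} holds with $M=2$ for large $q$. Moreover,
\[
\psi(A)=\sum_{j=1}^n(I-e^{-A_j})\longrightarrow\Delta_n,\qquad q\to\infty,
\]
in operator norm. Since $12e^2<100$, Proposition \ref{cube}, (ii), gives
$\kappa(\psi(A))\ge K_n(X)/100$ for large $q$. Finally, $L^2(\Omega^n;X)$ is
isometric to a finite $\ell^2$-sum of copies of $X$. We extend each $A_j$ to
$\ell^2(X)$ by zero on the remaining summands.
\end{proof}

We collect the consequences. Fix $M\ge2$ and $\theta\in(0,\pi/2)$. Let
$\Lambda_n(X)$ be the supremum of $\kappa(\psi(A))$ over all
$A\in\mathcal H_n(X;M,\theta)$ and all Bernstein functions $\psi$.

\begin{cor}\label{cons}
There is $C=C(M,\theta)$ such that the following statements hold.
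\begin{itemize}
\item[(i)] $K_n(X)/100\le\Lambda_n(\ell^2(X))\le CK_n(X)$ for all $X$ and $n$.
\item[(ii)] $\sup_n\Lambda_n(\ell^2(X))<\infty$ if and only if $X$ is
$K$-convex. In that case $\sup_n\Lambda_n(X)\le CK(X)$.
\item[(iii)] $\Lambda_n(X)\le C\sqrt n$ for all $X$, and
$\Lambda_n(\ell^2(\ell^1))\ge\sqrt n/200$.
\item[(iv)] If $\dim X=d<\infty$, then $\sup_n\Lambda_n(X)\le C\log(1+d)$.
\end{itemize}
\end{cor}

\begin{proof}
Assertions (i), (ii) and the upper bound in (iii) follow from Theorems
\ref{upper} and \ref{lower} and from \eqref{Kfacts}.

The space $L^1(\{-1,1\}^n)$ embeds isometrically in $\ell^1$. The function
$f(\eps)(y)=\prod_i(1+\eps_iy_i)$ takes values in its unit sphere, and
$R_nf(\eps)(y)=\sum_i\eps_iy_i$. By Khintchine's inequality,
$K_n(\ell^1)\ge\sqrt n/2$. This proves (iii).

For (iv) we use Pisier's estimate $K(X)\le C_0\log(1+d)$, where $C_0$ is
absolute, see \cite{Pi0}.
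\end{proof}

\section{Convex combinations of commuting Ritt operators}\label{SecR}

We will use the following theorem of Lyubich \cite{Ly} and Nagy and Zem\'anek
\cite{NZ}. An operator $U$ is Ritt if and only if its spectrum lies in the
closed unit disc and
\begin{equation}\label{ritt}
\sup_{|\lambda|>1}|\lambda-1|\,\|(\lambda-U)^{-1}\|<\infty .
\end{equation}
Restricting \eqref{ritt} to $\operatorname{Re}\lambda>1$, we see that
$\kappa(I-U)<\infty$ for every Ritt operator $U$.

The two halves of Theorem \ref{IntroB} are proved separately.

\begin{thm}\label{hull}
Let $X$ be $K$-convex, and let $\mathcal S\subset\mathcal L(X)$ be a
commutative, uniformly Ritt semigroup. Then the strong closure of
$\conv\mathcal S$ is uniformly Ritt.
\end{thm}

\begin{proof}
Choose $M$ such that $\|U\|\le M$ and $m\|U^m(I-U)\|\le M$ for all
$U\in\mathcal S$ and $m\in\N$. Let $\mathcal B$ be the norm closed algebra
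generated by $\mathcal S$, and let $\mathcal P$ be the set of finitely
supported probabilities on $\mathcal S$. In the commutative unital Banach
algebra $\mathcal A=\ell^\infty(\mathcal P;\mathcal B)$ consider the elements
\[
a_m(p)=\int U^m\,p(dU),\qquad m\in\N .
\]
They are power bounded, and $\|a_m-a_{m+1}\|\le M/m$.

Fix $p\in\mathcal P$ and $m,k\in\N$. Let $\Omega$ be the support of $p$, with
the measure $p$. For $(U_1,\dots,U_k)\in\Omega^k$ put $F=U_1\cdots U_k$. For
$x\in X$ we have
\[
W_\rho(Fx)=\prod_{i=1}^k\bigl((1-\rho)a_1(p)+\rho U_i\bigr)x,
\]
and hence
\[
\E\bigl(F^m\,W_\rho(Fx)\bigr)=\bigl((1-\rho)a_m(p)a_1(p)+\rho\,a_{m+1}(p)\bigr)^kx .
\]
Let $r=e^{-6\pi eK(X)}$. By Corollary \ref{disc}, the left-hand side has norm
at most $2M^2\|x\|$ for $|\rho|\le r$. So
$a_ma_1+\rho(a_{m+1}-a_ma_1)$ is power bounded in $\mathcal A$. It follows
that every character $\chi$ of $\mathcal A$ satisfies
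\begin{equation}\label{char}
\bigl|\chi(a_ma_1)+\rho\,\chi(a_{m+1}-a_ma_1)\bigr|\le1,\qquad|\rho|\le r .
\end{equation}

Suppose that $\zeta=\chi(a_1)$ has modulus one. If $\chi(a_m)=\zeta^m$, then
\eqref{char} forces $\chi(a_{m+1}-a_ma_1)=0$. By induction,
$\chi(a_m)=\zeta^m$ for all $m$. Thus
$|1-\zeta|=|\chi(a_m-a_{m+1})|\le M/m$ for all $m$, and $\zeta=1$.

We have shown that the spectrum of $a_1$ lies in the closed unit disc and
meets the unit circle at most at $1$. The values of $a_1$ exhaust
$\conv\mathcal S$. Hence there is $C$ such that
\begin{equation}\label{far}
\|(\zeta-V)^{-1}\|\le C,\qquad V\in\conv\mathcal S,\quad
|\zeta|\ge1,\quad\operatorname{Re}\zeta\le0 .
\end{equation}

Let now $V\in\conv\mathcal S$ and $\lambda=|\lambda|e^{i\varphi}$, where
$|\lambda|>1$ and $|\varphi|\le\pi$. Note that
$|\lambda-1|\le|\lambda|-1+|\varphi|$. If $|\varphi|\le|\lambda|-1$, the
Neumann series gives $|\lambda-1|\,\|(\lambda-V)^{-1}\|\le2M$. Otherwise put
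$k=\lceil\pi/(2|\varphi|)\rceil$. Then $\pi/2\le k|\varphi|\le3\pi/2$, so that
\[
\operatorname{Re}\lambda^k\le0,\qquad|\lambda|^k\le e^{3\pi/2},\qquad
k|\lambda-1|\le3\pi .
\]
Since $V^k\in\conv\mathcal S$, we may apply \eqref{far} in the identity
\[
(\lambda-V)^{-1}=(\lambda^k-V^k)^{-1}\sum_{j=0}^{k-1}\lambda^{k-1-j}V^j .
\]
This yields $|\lambda-1|\,\|(\lambda-V)^{-1}\|\le3\pi e^{3\pi/2}CM$.

Both bounds are uniform in $V$. So multiplication by $a_1$ on $\mathcal A$
satisfies \eqref{ritt}, and therefore it is a Ritt operator. This means that
$\conv\mathcal S$ is uniformly Ritt. The bounds pass to the strong closure,
because multiplication is jointly strongly continuous on bounded sets.
\end{proof}

\begin{prop}
If $X$ is not $K$-convex, then there are commuting contractive projections on
$\ell^2(X)$ with an infinite convex combination which is not Ritt.
\end{prop}

\begin{proof}
Identify $\ell^2(X)$ with the $\ell^2$-sum of the spaces
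$L^2(\{-1,1\}^m;X)$, $m\in\N$. For $1\le j\le m$ let $E_{m,j}$ act as $E_j$ on
the $m$th summand and as the identity on the others. Put
\[
V=\sum_{m\ge1}\sum_{j=1}^m\frac{E_{m,j}}{m2^m}.
\]
On the $m$th summand, $I-V$ is a positive multiple of $\Delta_m$. By
Proposition \ref{cube}, (ii), we have $\kappa(I-V)\ge K_m(X)/(12e^2)$ for
every $m$. Hence $\kappa(I-V)=\infty$, and $V$ is not Ritt.
\end{proof}

Products of commuting contractive projections are contractive projections, so
they form a uniformly Ritt semigroup. The proof of Theorem \ref{IntroB} is
complete.

\section{Appendix}

We first justify the choice of condition \eqref{class}. By Cauchy's
inequality, \eqref{class} implies $\kappa(\psi(A))\le M/\sin\theta$ for all
linear Bernstein functions $\psi(\lambda)=s\cdot\lambda$. The converse holds
as well, with constants independent of $n$.

\begin{prop}\label{rays}
Suppose that $\|T(s)\|\le M$ on $\R^n_+$, and that $\kappa(\psi(A))\le M$ for
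all linear Bernstein functions $\psi$. Then
$A\in\mathcal H_n(X;M+1,\theta)$, where $\tan\theta=1/(8eM^2)$.
\end{prop}

\begin{proof}
Each $(e^{-tA_j})_{t\ge0}$ is holomorphic in some sector. With
$h\cdot A=\sum_{h_j\ne0}h_jA_j$, the assumption gives
$\|(h\cdot A)T(h)\|\le M$ for $h\in\R^n_+$. If $0\le h\le s$, then
\[
\|(h\cdot A)T(s)\|=\|(h\cdot A)T(h)\,T(s-h)\|\le M^2 .
\]
Splitting a complex vector into four nonnegative ones, we get
$\|(h\cdot A)T(s)\|\le4M^2$ whenever $h\in\C^n$ and $|h_j|\le s_j$ for all
$j$. If $|h_j|\le s_j\tan\theta$ for all $j$, it follows that
\[
\frac{\|(h\cdot A)^lT(s)\|}{l!}\le\frac{\|(h\cdot A)T(s/l)\|^l}{l!}
\le(4eM^2\tan\theta)^l=2^{-l},\qquad l\in\N .
\]
So the Taylor series of $T$ at $s$ converges at $s+h$, and its sum has norm at
most $M+1$. Applied on each coordinate axis, this extends $e^{-tA_j}$ to
$\Sigma_\theta$. Applied with $s=\operatorname{Re}w$ and
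$h=i\operatorname{Im}w$, it gives \eqref{class} with the bound $M+1$.
\end{proof}

Thus, on a $K$-convex space, holomorphy of a bounded multiparameter semigroup,
uniformly along the rays of $\R^n_+$, passes to all subordinate semigroups
with no loss depending on $n$.

One might expect a version of Theorem \ref{hull} with the bound $CK_n(X)$ for
semigroups with $n$ generators. This is false.

\begin{example}
Let $m\ge3$ and $X=\ell^1(\{0,\dots,m-1\}^n)$, with unit vectors $e_\alpha$.
Let $U_j$ raise the $j$th coordinate of $\alpha$ by one, with
$U_je_\alpha=0$ if $\alpha_j=m-1$. These contractions commute. Every
$U\ne I$ in the semigroup which they generate satisfies $U^m=0$. Hence
$k\|U^k(I-U)\|\le2m$ for all $k$, whatever $n$ is.

Put $V=\frac1n\sum_jU_j$. The vectors $V^ke_0$, $k\ge0$, have disjoint
supports. The norm $\|V^ke_0\|$ is the probability that no index occurs $m$
or more times in $k$ independent uniform draws from $\{1,\dots,n\}$. It is at
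least $1-k^mn^{1-m}$. For $k=\lfloor n^{1-1/m}/2\rfloor$ we obtain
\[
k\|V^k(I-V)\|\ge k/2 .
\]
This grows faster than $\sqrt n$, while $K_n(X)\le\sqrt n$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BPS} O. E. Barndorff-Nielsen, J. Pedersen and K. Sato,
\emph{Multivariate subordination, self-decomposability and stability},
Adv. in Appl. Probab. \textbf{33} (2001), 160--187.

\bibitem{BGT} C. Batty, A. Gomilko and Yu. Tomilov,
\emph{Resolvent representations for functions of sectorial operators},
Adv. Math. \textbf{308} (2017), 896--940.

\bibitem{BBL} C. Berg, K. Boyadzhiev and R. deLaubenfels,
\emph{Generation of generators of holomorphic semigroups},
J. Austral. Math. Soc. Ser. A \textbf{55} (1993), 246--269.

\bibitem{Be} A. Beurling,
\emph{On analytic extension of semigroups of operators},
J. Funct. Anal. \textbf{6} (1970), 387--400.

\bibitem{Bo} S. Bochner,
\emph{Harmonic Analysis and the Theory of Probability},
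University of California Press, Berkeley, 1955.

\bibitem{BoGT} A. Borichev, A. Gomilko and Yu. Tomilov,
\emph{Beurling--Kato theory, Hardy--Sobolev calculus and Ritt operators},
arXiv:2607.10507.

\bibitem{Du} N. Dungey,
\emph{Subordinated discrete semigroups of operators},
Trans. Amer. Math. Soc. \textbf{363} (2011), 1721--1741.

\bibitem{EN} K.-J. Engel and R. Nagel,
\emph{One-Parameter Semigroups for Linear Evolution Equations},
Springer, New York, 2000.

\bibitem{GT1} A. Gomilko and Yu. Tomilov,
\emph{On subordination of holomorphic semigroups},
Adv. Math. \textbf{283} (2015), 155--194.

\bibitem{GT2} A. Gomilko and Yu. Tomilov,
\emph{On discrete subordination of power bounded and Ritt operators},
Indiana Univ. Math. J. \textbf{67} (2018), 781--829.

\bibitem{HN} T. Hyt\"onen and A. Naor,
\emph{Heat flow and quantitative differentiation},
J. Eur. Math. Soc. \textbf{21} (2019), 3415--3466.

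\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis,
\emph{Analysis in Banach Spaces, Vol. II}, Springer, Cham, 2017.

\bibitem{Ka} T. Kato,
\emph{A characterization of holomorphic semigroups},
Proc. Amer. Math. Soc. \textbf{25} (1970), 495--498.

\bibitem{KR} A. Kishimoto and D. W. Robinson,
\emph{Subordinate semigroups and order properties},
J. Austral. Math. Soc. Ser. A \textbf{31} (1981), 59--76.

\bibitem{Ly} Yu. Lyubich,
\emph{Spectral localization, power boundedness and invariant subspaces under
Ritt's type condition}, Studia Math. \textbf{134} (1999), 153--167.

\bibitem{Mi} A. R. Mirotin,
\emph{On some properties of the multidimensional Bochner--Phillips functional
calculus}, Sib. Math. J. \textbf{52} (2011), 1032--1041.

\bibitem{NZ} B. Nagy and J. Zem\'anek,
\emph{A resolvent condition implying power boundedness},
Studia Math. \textbf{134} (1999), 143--151.

\bibitem{Pa} A. Pazy,
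\emph{Semigroups of Linear Operators and Applications to Partial Differential
Equations}, Springer, New York, 1983.

\bibitem{Pi0} G. Pisier,
\emph{Sur les espaces de Banach $K$-convexes},
S\'eminaire d'Analyse Fonctionnelle 1979--1980, Exp. 11,
\'Ecole Polytechnique, Palaiseau, 1980.

\bibitem{Pi} G. Pisier,
\emph{Holomorphic semi-groups and the geometry of Banach spaces},
Ann. of Math. (2) \textbf{115} (1982), 375--392.

\end{thebibliography}

\end{document}
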